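\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{The matrix Szeg\H{o} theorem by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the matrix Szeg\H{o} theorem of Derevyagin, Holtz,
Khrushchev and Tyaglov. It consists of Bessel's inequality, the expansion of one
square, and Vitali's convergence theorem, and it yields convergence of the matrix
logarithms in $L^1$. We also prove the formula for all measures whose density is
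invertible almost everywhere. An example shows that for singular densities the
matrix formula can fail, although its trace remains valid.
\end{abstract}

\section{Historical background and motivation}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$, and let $\sigma$ be
a probability measure on $\T$ with infinite support and orthonormal polynomials
$\varphi_n$. The theorem of Szeg\H{o}, in the generality reached by Verblunsky, can
be written as
\[
\lim_n\int\log|\varphi_n|^{-2}\,dm=\int\log\sigma'\,dm ,
\]
see \cite[Chapter 2]{Simon}. Khrushchev \cite{Khrushchev} showed that the
integrands converge in $L^1$ when the right-hand side is finite.

For matrix measures, the corresponding statement about determinants comes from
prediction theory \cite{HL,WM} and from the work of Delsarte, Genin and Kamp
\cite{DGK}. Derevyagin, Holtz, Khrushchev and Tyaglov \cite{DHKT} proved an identity
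between the matrices themselves. Their proof starts from the Szeg\H{o} recursion and
the Bernstein--Szeg\H{o} approximation theorem of \cite{DPS}. It takes weak limits
of the positive and negative parts of the logarithms, estimates them by matrix
versions of the theorems of Helly and Jensen and by differentiation of measures, and
closes with an inequality for determinants.

The proof below needs none of these tools, and no spectral factorization. We show
that the Bernstein--Szeg\H{o} densities converge in measure and that their
logarithms are uniformly integrable. For a Szeg\H{o} measure the argument does not
even use the operator monotonicity of the logarithm.

The closest earlier work, besides \cite{Khrushchev,DHKT}, concerns Rakhmanov's
theorem. Convergence in measure (Lemma~\ref{measure}) is not a new fact. In the
scalar case it follows from a theorem of M\'at\'e, Nevai and Totik \cite{MNT}. In
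the matrix case it can be extracted from the estimates of Van Assche
\cite[\S4]{VA}. The idea of testing against an approximation of $(\sigma')^{-1/2}$
which is small on the singular part belongs to that line of work. What we add is the
estimate \eqref{square}, which replaces a chain of H\"older and singular value
inequalities, the deduction of the matrix theorem from it, and the results outside
the Szeg\H{o} class. Lemma~\ref{bessel} is one half of the classical
Bernstein--Szeg\H{o} identity \cite{DGK,DPS}. Its proof is the innovation expansion
of prediction theory; Landau \cite{Landau} used Pythagoras' theorem in a similar way
to locate zeros. Both lemmas are proved here in full.

\section{Main results}

Let $\sigma$ be a Borel measure on $\T$ whose values are nonnegative
$\ell\times\ell$ matrices, with $\sigma(\T)=\one$. We write $\dagger$ for the
adjoint. As usual, we assume that $\tr\int p^\dagger d\sigma\,p>0$ for every nonzero
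matrix polynomial $p$, so that the right orthonormal polynomials $\varphi_n^R$
exist. Thus $\varphi_n^R$ has degree $n$, its leading coefficient is invertible, and
$\int(\varphi_j^R)^\dagger d\sigma\,\varphi_n^R=\delta_{jn}\one$. Put
\[
d\sigma=w\,dm+d\sigma_s,\qquad
P_n(z)=\varphi_n^{R,*}(z)=z^n\varphi_n^R(1/\bar z)^\dagger,\qquad
w_n=(P_n^\dagger P_n)^{-1}\ \text{ on }\T ,
\]
where $w=\sigma'$ and $\sigma_s$ is singular. The formula of \cite{DHKT} is
\begin{equation}\label{main}
\lim_{n\to\infty}\int\log w_n\,dm=\int\log w\,dm .
\end{equation}

The right-hand side is a finite matrix exactly when $\sigma$ is a \emph{Szeg\H{o}
measure}, that is, when $\int\log\det w\,dm>-\infty$. Formula \eqref{main} is stated
in \cite{DHKT} for every $\sigma$. It is proved there as a matrix identity for
Szeg\H{o} measures, and as an identity of traces for the others. To give it a
meaning in all cases, we use quadratic forms. For a nonnegative matrix $A$, possibly
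singular, let $x^\dagger(\log A)x$ be the decreasing limit of
$x^\dagger\log(A+\varepsilon\one)x$ as $\varepsilon\downarrow0$. For a unit vector
$x\in\mathbb C^\ell$ set
\[
L_n(x)=\int x^\dagger(\log w_n)x\,dm,\qquad
L(x)=\int x^\dagger(\log w)x\,dm\in[-\infty,\infty).
\]
The second integral is defined because its integrand is at most $\tr w\in L^1(m)$.

\begin{maintheorem}
Let $\sigma$ be any matrix probability measure as above.
\begin{enumerate}
\item[(a)] If $\sigma$ is a Szeg\H{o} measure, then
$\int\|\log w_n-\log w\|\,dm\to0$. In particular, the matrix equality \eqref{main}
holds.
\item[(b)] If $\det w>0$ a.e., then $L_n(x)\to L(x)$ for every $x$.
\item[(c)] In all cases, $L_n(x)\to-\infty$ if and only if $L(x)=-\infty$.
\item[(d)] In all cases, $\int\tr\log w_n\,dm\to\int\tr\log w\,dm$ in
$[-\infty,\infty)$.
\end{enumerate}
\end{maintheorem}

Parts (a) and (d) contain what is proved about \eqref{main} in \cite{DHKT}. Part (b)
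gives \eqref{main} whenever the matrix $\log w$ exists almost everywhere. The only
case left is that of a finite $L(x)$ with $w$ singular on a set of positive measure.
There the formula is false in general, as we show in Section~\ref{example}. That
section plays no part in the proof of the Theorem.

\section{Matrix preliminaries}

We write $\|A\|$ for the operator norm, $|A|=(\tr AA^\dagger)^{1/2}$ for the
Hilbert--Schmidt norm, and $\preceq$ for the Loewner order. A nonnegative matrix is
at most its trace times $\one$. Applied to $BAB^\dagger$, this gives
\begin{equation}\label{trace}
A\preceq\tr(BAB^\dagger)\,(B^\dagger B)^{-1}
\qquad(A\succeq\zero,\ B\text{ invertible}).
\end{equation}

We use \emph{Vitali's theorem} in the following form. If $h_n\to h$ in measure on
$(\T,m)$ and $\|h_n\|\le h_0+\sqrt{r_n}$, where $h_0\in L^1(m)$ and
$\sup_n\int r_n\,dm<\infty$, then $h_n\to h$ in $L^1(m)$. Indeed, the $h_n$ are
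uniformly integrable, since $\int_E\sqrt{r_n}\,dm\le(m(E)\int r_n\,dm)^{1/2}$.

For a finite nonnegative matrix measure $\tau$ and a Borel matrix function $F$, put
\[
\|F\|_\tau^2=\tr\int F\,d\tau\,F^\dagger,\qquad \|F\|_m^2=\int|F|^2\,dm .
\]
Let $\mathcal T_n$ be the space of matrix trigonometric polynomials
$\sum_{|k|\le n/2}A_kz^k$.

\begin{lemma}\label{dense}
If $\|G\|_\tau<\infty$, then there are $F_n\in\mathcal T_n$ with
$\|F_n-G\|_\tau\to0$.
\end{lemma}

\begin{proof}
By truncation and dominated convergence we may assume that $G$ is bounded. Now
$\|F-G\|_\tau^2\le\int|F-G|^2\,d(\tr\tau)$, and trigonometric polynomials are dense
in $L^2$ of the scalar measure $\tr\tau$.
\end{proof}

\section{The Bernstein--Szeg\H{o} approximation}

On $\T$ we have $P_n=z^n(\varphi_n^R)^\dagger$. So the definition of $\varphi_n^R$
says that $P_n$ has degree at most $n$, that $P_n(0)$ is invertible, and that
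\begin{equation}\label{orth}
\int P_n\,d\sigma\,P_n^\dagger=\one,\qquad
\int \bar z^{\,j}P_n\,d\sigma=\zero\quad(1\le j\le n).
\end{equation}
These are the only properties of the polynomials that we need.

\begin{lemma}\label{bessel}
The matrix $P_n(z)$ is invertible for $|z|\le1$, and
$\|FP_n^{-1}\|_m\le\|F\|_\sigma$ for all $F\in\mathcal T_n$.
\end{lemma}

\begin{proof}
Multiplication by a power of $z$ changes neither norm, so it suffices to treat a
polynomial $F$ of degree at most $n$. Starting from $R_0=F$, divide repeatedly:
\[
R_k=C_kP_n+zR_{k+1},\qquad C_k=R_k(0)P_n(0)^{-1},\qquad \deg R_{k+1}<n .
\]
The $C_k$ are the Taylor coefficients of $FP_n^{-1}$ at $0$. By \eqref{orth},
$\|R_k\|_\sigma^2=|C_k|^2+\|R_{k+1}\|_\sigma^2$, and therefore
$\sum_k|C_k|^2\le\|F\|_\sigma^2$. A rational function with square summable Taylor
coefficients has no poles in the closed unit disc. Taking $F=\one$ gives the first
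claim, and Parseval's identity gives the second.
\end{proof}

Lemma~\ref{bessel} with $F=\one$, and the first relation in \eqref{orth}, show that
\begin{equation}\label{two}
\int\tr w_n\,dm=\|P_n^{-1}\|_m^2\le\ell,\qquad
\int\tr(P_nwP_n^\dagger)\,dm\le\|P_n\|_\sigma^2=\ell .
\end{equation}
Put $r_n=1+\tr w_n+\tr(P_nwP_n^\dagger)$. By \eqref{trace} with $A=w$ and $B=P_n$,
and by \eqref{two},
\begin{equation}\label{bounds}
r_n^{-1}w\preceq w_n\preceq r_n\one,\qquad
0\le\log r_n\le\sqrt{r_n},\qquad \int r_n\,dm\le1+2\ell .
\end{equation}

From now on $S$ is a Borel set with $m(S)=0$ which carries $\sigma_s$.

\begin{lemma}\label{measure}
If $\det w>0$ a.e., then $w_n\to w$ and $\log w_n\to\log w$ in measure.
\end{lemma}

\begin{proof}
Let $G=w^{-1/2}$ a.e.\ off $S$, and $G=\zero$ on $S$. Then $\|G\|_\sigma^2=\ell$.
Choose $F_n\in\mathcal T_n$ with $\delta_n=\|F_n-G\|_\sigma\to0$. When we expand the
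following square, $P_n$ cancels from the cross term, and Lemma~\ref{bessel} and
\eqref{two} bound the other two terms:
\begin{equation}\label{square}
\bigl\|F_nP_n^{-1}-w^{1/2}P_n^\dagger\bigr\|_m^2
\le\|F_n\|_\sigma^2-2\re\int\tr(F_nw^{1/2})\,dm+\ell
=\|F_n-G\|_\sigma^2=\delta_n^2 .
\end{equation}
Multiply the function on the left by $(P_n^\dagger)^{-1}$ from the right. The
Cauchy--Schwarz inequality and \eqref{two} give
\[
\int|F_nw_n-w^{1/2}|\,dm\le\sqrt\ell\,\delta_n .
\]
Also $\|F_nw^{1/2}-\one\|_m\le\delta_n$. Hence every subsequence has a further
subsequence along which $F_n\to w^{-1/2}$ and $F_nw_n\to w^{1/2}$ a.e. Along it
$w_n=F_n^{-1}(F_nw_n)\to w$ a.e., and $\log w_n\to\log w$ a.e.\ by continuity.
\end{proof}

\section{The Matrix Szeg\H{o} Theorem}

\begin{proof}[Proof of part (a)]
The eigenvalues of $w$ are at most $\tr w\in L^1(m)$, and the sum of their
logarithms is integrable. So $\det w>0$ a.e.\ and $\|\log w\|\in L^1(m)$. Let
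$\lambda$ be the least eigenvalue of $w$. By \eqref{bounds}, the eigenvalues of
$w_n$ lie in $[\lambda/r_n,\,r_n]$, whence
\[
\|\log w_n\|\le\|\log w\|+\sqrt{r_n}.
\]
By Lemma~\ref{measure} and Vitali's theorem, $\log w_n\to\log w$ in $L^1(m)$.
\end{proof}

This proves \eqref{main} for Szeg\H{o} measures. For the remaining measures we also
use the operator monotonicity of the logarithm: $\zero\prec A\preceq B$ implies
$\log A\preceq\log B$ \cite[Chapter V]{Bhatia}. By adding $\varepsilon\one$, this
extends to the quadratic forms when $A$ is singular.

\begin{proof}[Proof of parts (b), (c) and (d)]
By \eqref{bounds},
\begin{equation}\label{forms}
x^\dagger(\log w)x-\sqrt{r_n}\le x^\dagger(\log w_n)x\le\sqrt{r_n}.
\end{equation}
Suppose that $L(x)$ is finite. Then $L_n(x)$ is bounded. If moreover $\det w>0$
a.e., then $L_n(x)\to L(x)$ by Lemma~\ref{measure} and Vitali's theorem.

Suppose that $L(x)=-\infty$, and fix $\varepsilon>0$. Let
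$G=(w+\varepsilon\one)^{-1/2}$ off $S$ and $G=\zero$ on $S$, so that
$\|G\|_\sigma^2\le\ell$. Take $F_n$ from Lemma~\ref{dense} with
$\tau=\sigma+\one m$, and put
\[
Q_n=\one+F_n^\dagger F_n,\qquad q_n=\tr(Q_nw_n)=|P_n^{-1}|^2+|F_nP_n^{-1}|^2 .
\]
Lemma~\ref{bessel} gives $\limsup_n\int q_n\,dm\le2\ell$. By \eqref{trace} with
$B=Q_n^{1/2}$ we have $w_n\preceq q_nQ_n^{-1}$, so
$\log w_n\preceq q_n\one-\log Q_n$. The matrices $\log Q_n$ are nonnegative and
converge in measure to $\log(\one+G^2)\succeq-\log(w+\varepsilon\one)$. By Fatou's
lemma,
\[
\limsup_nL_n(x)\le2\ell+\int x^\dagger\log(w+\varepsilon\one)x\,dm .
\]
As $\varepsilon\downarrow0$, the right-hand side decreases to $-\infty$. This proves
(b) and (c).

For a Szeg\H{o} measure, (d) follows from (a). Otherwise $L(e_j)=-\infty$ for some
standard basis vector $e_j$. Then $L_n(e_j)\to-\infty$, while all the $L_n(e_i)$ are
bounded above by \eqref{forms}. So the traces tend to $-\infty$.
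\end{proof}

\begin{remark}
By Lemma~\ref{bessel}, $\log|\det P_n|$ is harmonic on the closed disc, so
$\int\tr\log w_n\,dm=\log|\det P_n(0)|^{-2}$. In terms of the Verblunsky parameters
$\alpha_k$ of $\sigma$, this number is
$\log\prod_{k<n}\det(\one-\alpha_k\alpha_k^\dagger)$, see \cite[\S3]{DPS}. Thus (d)
is the determinant formula of \cite{DGK}.
\end{remark}

\section{Singular densities}\label{example}

The hypothesis in part (b) cannot be dropped.

\begin{proposition}
There is a $2\times2$ matrix probability measure for which $L(e_1)$ is finite and
$L_n(e_1)$ does not converge to $L(e_1)$.
\end{proposition}

We use three standard scalar facts \cite[\S\S1.5--1.7]{Simon}. First, the measure
whose Verblunsky parameters all equal $-1/2$ is $v\,dm$, with the continuous density
\[
v(e^{i\theta})=\max\{4-\sin^{-2}(\theta/2),\,0\}^{1/2}.
\]
Second, its orthonormal polynomials $\psi_k$ have their zeros in the open disc and
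satisfy $\frac{\sqrt3}{2}\psi_{k+1}^*=\psi_k^*+\frac12z\psi_k$. Third, the measures
$u_k\,dm$, where $u_k=|\psi_k^*|^{-2}$, converge $*$-weakly to $v\,dm$.

\begin{proof}
For $z\in\T$ and $t\ge0$ put
\[
T(z)=\begin{pmatrix}1/\sqrt2&z/\sqrt2\\0&1\end{pmatrix},\qquad
W(z,t)=T(z)\diag(1,t)\,T(z)^\dagger
=\begin{pmatrix}(1+t)/2&tz/\sqrt2\\t\bar z/\sqrt2&t\end{pmatrix}.
\]
Let $d\sigma=W(z,v(z^2))\,dm$. Then $\sigma(\T)=\one$, and the density is positive
definite on an arc, so the orthonormal polynomials exist.

For $k\ge1$, the polynomial $P=\diag(1,\psi_k^*(z^2))\,T(z)^{-1}$ has degree at most
$2k$. It satisfies \eqref{orth} with $n=2k$, because
\[
P\,d\sigma=\diag\bigl(1,\psi_k^*(z^2)v(z^2)\bigr)T(z)^\dagger\,dm,\qquad
\int\bar z^{\,j}\psi_k^*(z^2)v(z^2)\,dm=0\quad(1\le j\le2k+1).
\]
The integral vanishes by symmetry for odd $j$ and by orthogonality for even $j$.
Write $P=CP_{2k}+zR$ as in Lemma~\ref{bessel}. Then $zR$ is orthogonal to both $P$
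and $P_{2k}$, so $R=\zero$ and $C$ is unitary. Hence $w_{2k}=W(z,u_k(z^2))$.

The formula
$\log A=\int_0^\infty[(1+s)^{-1}\one-(A+s\one)^{-1}]\,ds$ shows that
$e_1^\dagger(\log W(z,t))e_1$ equals
\[
g(t)=\int_0^\infty\Bigl[\frac1{1+s}
-\Bigl(\frac12+s+\frac{ts}{2(t+s)}\Bigr)^{-1}\Bigr]ds ,\qquad g(0)=-\log2 .
\]
The $t$-derivative of the integrand is positive, strictly decreasing in $t$, and at
most $\frac12(\frac12+s)^{-2}$. So $g$ is strictly concave and of class $C^1$ on
$[0,\infty)$. We have $L_{2k}(e_1)=\int g(u_k)\,dm$, and
$L(e_1)=\int g(v)\,dm$ is finite.

Suppose that $L_{2k}(e_1)\to L(e_1)$. Since $g'(v)$ is continuous on $\T$, the
integrals of the nonnegative functions
\[
g(v)+g'(v)(u_k-v)-g(u_k)
\]
tend to $0$. By strict concavity, $u_k\to v$ in measure. Hence $u_k/u_{k+1}\to1$ in
measure on the arc where $v>0$. On the other hand, the recursion gives
\[
\frac{u_k}{u_{k+1}}=\frac43\Bigl|1+\frac{B_k}2\Bigr|^2=\frac53+\frac43\re B_k,
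\qquad B_k=\frac{z\psi_k}{\psi_k^*}.
\]
Here $B_k$ is a finite Blaschke product with $B_k(0)=0$. Thus $\int B_k^j\,dm=0$ for
$j\ge1$, and $B_k$ preserves $m$. So the distribution of $u_k/u_{k+1}$ does not
depend on $k$ and has no atom at $1$. This is a contradiction.
\end{proof}

\end{document}
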